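# Closed-form interferences and catastrophes in the ionization of Rydberg hydrogen by half-cycle pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical ionization amplitude of a hydrogen Rydberg state with principal quantum number $n$ is obtained in closed form in the impulse approximation, with a controlled error. The interfering trajectories are the real roots of one cubic polynomial, which determines all their weights, phases and caustics. The only catastrophe beyond rainbow and glory is an axial cusp, whose diffraction pattern is derived. The amplitude also contains a wave of order $1/n$ that originates at the nucleus and is absent from the trajectory sum. For smooth pulses of finite duration the number of trajectories is proved to be even, whereas it is odd for a kick. A short pulse of duration $\tau$ produces exactly one additional trajectory, with amplitude proportional to $\tau^{2/3}$.

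---

A half-cycle pulse (HCP) can transfer momentum to a Rydberg electron anywhere along its orbit, which makes it a direct probe of the electronic motion [1]. Alber and Zobay [2] wrote the amplitude for ionization by an HCP as a sum over classical trajectories and found glories and rainbows in the angular distributions. In a longer study [3] they distinguished four types of spectra in the impulse approximation and gave the boundaries between them. The trajectories were counted from computed deflection functions, the accuracy was judged numerically, and a transition region requiring a higher catastrophe was left open. Trajectory sums have since been refined in strong-field physics [4], including uniform treatments of the Coulomb glory [5]. Even the most recent solver [6], however, finds the trajectories by a numerical search in which their number is not known beforehand. Exact [7] and approximate [8] hydrogenic form factors are also available but, to the author's knowledge, have not been resolved into these trajectories. It is therefore natural to ask whether the trajectory sum can be evaluated explicitly, whether it is complete, and how it changes when the kick becomes a real pulse.

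This Communication answers these questions for hydrogen. The exact amplitude for a kick is reduced to a one-dimensional integral whose finite saddle points are the classical trajectories. This yields the amplitude in elementary functions, an error estimate, and a classification of the caustics for all kicks and final energies. It also reveals one further stationary point, to which no trajectory belongs. For finite pulses the trajectories are counted by a topological argument, and the impulse limit turns out to be singular.

Let us measure lengths, momenta and times in $n^2$, $n^{-1}$ and $n^3$ atomic units. The initial state $|nlm\rangle$ then has energy $-1/2$ and Kepler period $2\pi$. We take $l=0$ first and treat other fixed $l$ afterwards. After a kick $\mathbf q=q\,\mathbf e_z$ the probability of a final momentum $\mathbf k$, with polar angle $\Theta$, is $|T|^2d^3k$, where

$$T=\langle\psi^{(-)}_{\mathbf k}|e^{in\mathbf q\cdot\mathbf x}|nlm\rangle . \tag{1}$$

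The Coulomb wave is given by $\psi_{\mathbf k}^{(-)*}=(n/2\pi)^{3/2}Ne^{-in\mathbf k\cdot\mathbf x}\,{}_1F_1(i\eta;1;in(kr+\mathbf k\cdot\mathbf x))$. Here $\eta=n/k$ and $N=e^{\pi\eta/2}\Gamma(1-i\eta)$, so that $|N|^2=2\pi\eta/(1-e^{-2\pi\eta})$. With $K=|\mathbf k-\mathbf q|$ and a variable $p$, which will be the radial momentum before the kick, define

$$w=\frac{1+k^2-q^2}{2q},\qquad A=(p+k)^2-q^2,\qquad B=p^2-K^2, \tag{2}$$

$$\Phi(p)=2\,\mathrm{arccot}\,p-\frac1k\ln\frac AB, \tag{3}$$

$$G(p)=\sin^2\tfrac\Theta2\,(p+k+q)^2(p+w)-\cos^2\tfrac\Theta2\,(p+k-q)^2(p-w). \tag{4}$$

The main result is that, as $n\to\infty$,

$$\frac{|N|}{N}\,T=\sum_j \mathrm{sgn}(B_j)\sqrt{\rho_j}\;e^{\,in\Phi_j+\frac{i\pi}4\mathrm{sgn}\,G'_j}\Big(1+\frac{i\gamma_j}{n}\Big)+\frac Dn+O(n^{-2}), \tag{5}$$

with

$$\rho_j=\frac{A_j/B_j}{2\pi^2kq\,(1+p_j^2)\,|G'_j|},\qquad D=\frac{e^{\frac{3\pi i}{4}\mathrm{sgn}\cos\Theta}}{2\pi\sqrt k\,(2q|\cos\Theta|)^{3/2}} . \tag{6}$$

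The sum runs over the real roots $p_j$ of the cubic $G$, and the index $j$ denotes evaluation at $p_j$. For $\Theta=0$ or $\pi$ only the simple root $\pm w$ is counted. The $\gamma_j$ are real and independent of $n$. The error is uniform on compact sets of parameters with $q,k>0$ that avoid the plane $\Theta=\pi/2$ and the caustics located below.

The sum in Eq. (5) has the form of the primitive amplitude of Ref. [2], but no orbit, stability matrix or Morse index has to be computed. The term $D/n$ has no counterpart in that amplitude. Where only one trajectory contributes, the trajectory sum predicts a smooth spectrum. According to Eq. (5) this spectrum carries fringes of amplitude $2\sqrt{\rho_1}|D|/n$. Since $\gamma_1$ is real, these fringes are the entire correction of order $1/n$.

The derivation starts from an exact integral, obtained with the generating-function technique familiar from form factor calculations. Cauchy's formula for the Laguerre generating function in the variable $(p-i)/(p+i)$, followed by one integration by parts, gives

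$$\langle\mathbf x|nlm\rangle=-\frac{\sqrt n}{2\pi^{3/2}r}\oint\frac{dp}{1+p^2}\Big(\frac{p+i}{p-i}\Big)^{n}\,U\,e^{inpr}. \tag{7}$$

The path encircles $p=i$ counterclockwise, and

$$U=(-1)^l\sqrt{4\pi}\,Y_l^m(\hat{\mathbf x})\Big[\frac{(1+p^2)r}2\Big]^l\Big(1+\frac{ilp}n\Big)\prod_{j=1}^l\Big(1-\frac{j^2}{n^2}\Big)^{-1/2}$$

equals 1 for $l=0$. For $\mathrm{Im}\,p>0$, Nordsieck's integral [9] reads

$$\int\frac{d^3x}{r}\,e^{in[pr+(\mathbf q-\mathbf k)\cdot\mathbf x]}\,{}_1F_1\big(i\eta;1;in(kr+\mathbf k\cdot\mathbf x)\big)=-\frac{4\pi}{n^2B}\Big(\frac AB\Big)^{-i\eta}, \tag{8}$$

where $\ln(A/B)\to0$ at infinity. The resulting integrand decays like $p^{-4}$, so the path may be opened, and

$$T=\frac{N}{\sqrt2\,\pi^2}\int_{-\infty+i0}^{\infty+i0}\frac{e^{in\Phi(p)}\,dp}{(1+p^2)B} \tag{9}$$

for every $n$. The derivative of the phase is

$$\Phi'=-\frac2{1+p^2}+\frac{2[p^2+2(k-q\cos\Theta)p+K^2]}{AB}=\frac{4q\,G(p)}{(1+p^2)AB}. \tag{10}$$

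To verify the second form, note that the numerator over the common denominator is linear in $\cos\Theta$. For $\cos\Theta=\pm1$ it equals $4q(p+k\mp q)^2(w\mp p)$.

Next we identify the roots of $G$ with trajectories. The classical motion takes place in a plane containing the $z$ axis. In Levi-Civita's variables [10], $z+ix=u^2$ and $dt=|u|^2d\zeta$, an electron of Kepler energy $E$ subject to a force $F(t)\mathbf e_z$ obeys

$$u_{\zeta\zeta}=\tfrac12\big(Eu+F|u|^2\bar u\big),\qquad E_\zeta=2F\,\mathrm{Re}(uu_\zeta),\qquad 2|u_\zeta|^2=1+E|u|^2. \tag{11}$$

After the pulse $E=k^2/2$, and the growing part of $u$ is proportional to $ku+2u_\zeta$. This cannot vanish, by the last relation. Hence $\Theta=2\arg(ku+2u_\zeta)$.

Before the kick the electron moves radially, at an angle $\theta$ to the axis, with momentum $p$ at the distance $r=2/(1+p^2)$. Its velocity $2u_\zeta/\bar u$ after the kick is $pe^{i\theta}+q$. Therefore $ku+2u_\zeta=\sqrt r\,Z$ with $Z=(p+k)e^{i\theta/2}+qe^{-i\theta/2}$. The energy balance and the relation $e^{i\Theta}=Z^2/|Z|^2$ become

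$$p\cos\theta=w,\qquad \tan\frac\Theta2=\frac{p+k-q}{p+k+q}\,\tan\frac\theta2 . \tag{12}$$

Eliminating $\theta$ gives $G(p)=0$. For the converse, put $\kappa_\pm=q\mp k$ and observe that

$$w+\kappa_\pm=\frac{1+\kappa_\pm^2}{2q}>0. \tag{13}$$

For $0<\Theta<\pi$ this makes $G$ positive at both zeros of $A$. At a real root the second of Eqs. (12) thus defines a unique $\theta$, and $G=0$ implies the first. Real roots and trajectories correspond one to one.

Now write $B=\cos^2\frac\Theta2\,(p^2-\kappa_+^2)+\sin^2\frac\Theta2\,(p^2-\kappa_-^2)$ and express the half angles through $Z$. At a root this gives

$$B=\frac{A\,(p^2+q^2-k^2+2qp\cos\theta)}{|Z|^2}=\frac{(1+p^2)A}{|Z|^2}, \tag{14}$$

so that $A_j/B_j>0$. The initial ensemble is uniform in direction and in orbital time, that is, it has the measure $d\Omega\,dp/[2\pi^2(1+p^2)^2]$. At fixed $p$ one has $k\,dk=qp\,d\cos\theta$. At fixed $k$ one has $G'dp=p|Z|^2d\cos\Theta$. These relations and Eq. (14) show that $\rho_j$ is exactly the classical probability per $d^3k$.

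It remains to evaluate Eq. (9). Because $|k-q|\le K\le k+q$, the singularities of $\Phi$ on the real line lie in $I=[-k-q,-K]\cup[q-k,K]$. For $y=\mathrm{Im}\,p>0$,

$$\mathrm{Im}\,\Phi=\frac yk\int_I\frac{dp'}{|p-p'|^2}-\ln\Big|\frac{p+i}{p-i}\Big| . \tag{15}$$

The logarithm is at most $3y$ for $y\le1/2$. The integral diverges as $p$ approaches an interval of positive length, endpoints included. Thus $\mathrm{Im}\,\Phi>0$ on a path passing closely over such an interval. An interval can shrink to a point only on the axis, a case treated with Eq. (24) below.

Outside $I$ the phase is real and analytic. There we move the path slightly upwards where $\Phi'>0$ and downwards where $\Phi'<0$. Then $\mathrm{Im}\,\Phi$ has a positive lower bound except near the real stationary points. By continuity the same path serves for neighboring parameter values, so the remainder is uniformly exponentially small.

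By Eq. (14) all $p_j$ lie outside $I$. The saddle-point expansion [11], with $\Phi''_j$ taken from Eq. (10), gives the sum in Eq. (5). Its first correction is imaginary because phase and prefactor are real.

The path also runs through $p=\infty$, which corresponds to $r=0$. The integrand is analytic there in $s=-1/p$, and Eq. (10) gives

$$\frac{dp}{(1+p^2)B}=\frac{s^2\,ds}{(1+s^2)(1-K^2s^2)},\qquad \Phi=2q\cos\Theta\;s^2+O(s^3)\pmod{2\pi}. \tag{16}$$

Hence $s=0$ is always stationary. With $\int s^2e^{ics^2}ds=\frac12\sqrt\pi\,|c|^{-3/2}e^{\frac{3\pi i}4\mathrm{sgn}\,c}$, its contribution is $D/n+O(n^{-2})$. This establishes Eq. (5).

For fixed $l>0$, the polynomial $r^lY_l^m$ in $U$ acts on Eq. (8) through $\mathbf x\to-i\nabla_{\mathbf q}/n$. It is harmonic, so the second derivatives of $A$ and $B$, which are multiples of the unit matrix, drop out. Every remaining term contains $l$ factors $1/A$ or $1/B$, and these compensate $(1+p^2)^l$ at infinity. The same path can therefore be used, and to leading order $\mathbf x$ is replaced by $\nabla_{\mathbf q}\Phi$. At a root, $|Z|^2=1+p^2+2k(p+k+q\cos\theta)$. In complex notation, Eq. (14) then gives

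$$\nabla_{\mathbf q}\Phi=\frac2k\Big(\frac qA-\frac{q-ke^{i\Theta}}B\Big)=\frac{2\,[\,q(1+p^2-|Z|^2)+kZ^2\,]}{k(1+p^2)A}=re^{i\theta}, \tag{17}$$

which is the starting point $\mathbf x_j$ of the trajectory. For $p\to\infty$ one finds $(1+p^2)\nabla_{\mathbf q}\Phi/2\to\hat{\mathbf k}$. Thus Eq. (5) holds with $1+i\gamma_j/n$ replaced by $(-1)^l\sqrt{4\pi}\,Y_l^m(\hat{\mathbf x}_j)+O(1/n)$, and with $D$ multiplied by $(-1)^l\sqrt{4\pi}\,Y_l^m(\hat{\mathbf k})$.

Let us now use the cubic to locate the catastrophes. For $w\ne0$ the equation $G=0$ reads

$$\tan^2\frac\Theta2=W(p)\equiv\Big(\frac{p+k-q}{p+k+q}\Big)^2\,\frac{p-w}{p+w}. \tag{18}$$

Here $p$ runs over the arc $|p|\ge|w|$, joined at infinity. The double zero $p=\kappa_+$ and the double pole $p=-\kappa_-$ produce the forward and the backward glory. By Eq. (13) they lie inside the arc exactly when $w<\kappa_+$ and $w<\kappa_-$, respectively. Rainbows are the other stationary points of $W$, and

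$$\frac{W'}W=\frac{2Q}{A(p^2-w^2)},\qquad Q=(2q+w)p^2+2kwp-w,\qquad Q(\pm w)=w(w-\kappa_\pm)(w+\kappa_\mp). \tag{19}$$

Equation (13) implies $2q+w>k$, so $Q$ is convex with its minimum in $|p|<|w|$. If $w<0$, it also implies $\kappa_\pm>0$. Then $Q(\pm w)>0$ and there is no rainbow. If $w>0$, then $Q$ has two simple zeros of opposite sign,

$$p_\pm=\frac{w}{kw\pm\sqrt{(1+k^2)w^2+2qw}},\qquad \tan^2\frac{\Theta_\pm}2=W(p_\pm). \tag{20}$$

The zero $p_\pm$ lies inside the arc, and gives a rainbow at $\Theta_\pm$, exactly when $w<\kappa_\pm$. If both do, then $\Theta_+<\Theta_-$, since $G$ has only three roots. Following $W$ along its monotonic pieces gives the table below. At $\Theta=\pi/2$ one of the roots is at infinity.

| Range | Glories | Rainbows | Number of trajectories |
|---|---|---|---|
| $w<0$ | both | none | 3 |
| $0<w<q-k$ | both | $\Theta_+,\Theta_-$ | 1 for $\Theta_+<\Theta<\Theta_-$, otherwise 3 |
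| $\max(0,q-k)<w<q+k$ | backward | $\Theta_-$ | 1 for $\Theta<\Theta_-$, otherwise 3 |
| $w>q+k$ | none | none | 1 |

These ranges and their boundaries are those of regions I, III, II and IV of Ref. [3]. The argument above proves that the list is complete and supplies the rainbow angles. For the 40 meV example of Ref. [2], where $q=2.5$ and $k^2=7.35$, Eq. (20) gives $\Theta_-\approx22^\circ$.

There is no higher catastrophe off the axis. For $w\neq0$ a triple root of $G$ would be a double zero of $Q$ on the arc, which has been excluded. For $w=0$, $G$ is $p$ times a quadratic with distinct roots. In particular, Eq. (5) remains valid at the critical energy $w=0$, where the primitive approximation of Ref. [3] does not apply. The two rainbows meet there at $\tan(\Theta/2)=(q-k)/(q+k)$, and the root is still only double.

Every rainbow is thus a merger of two saddles in an analytic one-dimensional integral. The theorem of Chester, Friedman and Ursell [12] gives a uniform expansion of such an integral in $\mathrm{Ai}$ and $\mathrm{Ai}'$. This justifies the Airy form used in Ref. [3]. On the dark side its parameters follow from the complex roots of $G$, without extrapolation.

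On the axis the rainbow merges with the glory when $w=\kappa_\pm$. This is the higher catastrophe left open in Ref. [3]. Take $l=0$, let $\vartheta$ be the angle from the axis, and let upper and lower signs refer to the forward and backward directions. With $\kappa=\kappa_\pm>0$ and $\mu=\kappa(1+\kappa^2)$, both the glory and this merger are described by

$$T=\mp\frac{iNe^{in\Phi_*}}{\sqrt2\,\pi\mu}\,\big[\mathcal B+O(n^{-1/2})\big],\qquad \Phi_*=2\,\mathrm{arccot}(\pm\kappa)-\frac1k\ln\frac q\kappa . \tag{21}$$

For fixed $w<\kappa$ and bounded $n\vartheta$, the function $\mathcal B$ has the familiar glory form [13],

$$\mathcal B=J_0(nL\vartheta),\qquad L=\frac1\kappa\sqrt{\frac{\kappa-w}{\kappa+w}}, \tag{22}$$

and the peak height is $|T|^2\simeq n/(\pi k\mu^2)$. Near $w=\kappa$, for bounded $X=(w-\kappa)\sqrt{2n/\mu}$ and $Y=\vartheta\,n^{3/4}(q/\kappa)^{1/2}(2/\mu)^{1/4}$, one has instead

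$$\mathcal B=\frac{e^{\mp i\pi/4}}{\sqrt\pi}\int_0^\infty\varrho\,d\varrho\;J_0(Y\varrho)\,e^{\pm i(\varrho^2+X)^2/4}. \tag{23}$$

This is the Bessoid integral, the diffraction pattern of an axially symmetric cusp [14]. The glory therefore fades over an energy range of order $n^{-1/2}$. At $X=Y=0$ its intensity is one quarter of the value just given.

To derive these formulas, put $a=\pm\kappa$ and $b=\pm K$. The interval $[a,b]$ of $I$ has length $d=kq\vartheta^2/2\kappa+O(\vartheta^4)$. With $v=p-a$, the integrand of Eq. (9) is exactly

$$\frac{e^{inf(p)}}{(1+p^2)(p+b)}\;\frac1v\Big(1-\frac dv\Big)^{-1+i\eta},\qquad f=2\,\mathrm{arccot}\,p-\frac1k\ln\frac{p+k\pm q}{p+b}. \tag{24}$$

The first factor is analytic near $a$. At $\vartheta=0$ and $p=a$ its denominator is $\pm2\mu$, while $f=\Phi_*$ and $f'=(w-\kappa)/\mu$. If $w=\kappa$, then also $f''=\mp1/\mu$. There are three cases.

(i) If $w>\kappa$, then $f'>0$. The path passes above the short interval at a finite distance, and Eq. (5) holds up to the axis. The same is true in the forward direction for $k\ge q$, where $q-k$ belongs to an interval of positive length.

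(ii) If $w<\kappa$, the path must be lowered, which leaves a clockwise loop around $[a,b]$. On the circle $|v|=1/n$ the integrand is $\pm e^{in\Phi_*}(2\mu v)^{-1}\exp(inf'v-i\eta d/v)\,[1+O(1/n)]$. The loop gives $\mp(i\pi/\mu)e^{in\Phi_*}J_0(2\sqrt{n|f'|\eta d}\,)$, which by Eq. (13) is Eq. (22). The remaining saddle contributes to the error term.

(iii) If $X$ and $Y$ are bounded, set $v=\sqrt{2\mu/n}\,\xi$. Follow the descent rays of $e^{\mp i\xi^2}$ and pass over the origin at $|\xi|=1$. Up to terms $O(n^{-1/2})$ with Gaussian decay in $\xi$, one is left with $\pm e^{in\Phi_*}/2\mu$ times $\int d\xi\,\xi^{-1}\exp[i(\mp\xi^2+X\xi-Y^2/4\xi)]$. For $\mathrm{Im}\,\xi>0$,

$$\xi^{-1}e^{-iY^2/4\xi}=-2i\int_0^\infty\varrho\,d\varrho\,J_0(Y\varrho)\,e^{i\varrho^2\xi}.$$

Insert this with a Gaussian convergence factor, integrate over $\xi$, and remove the factor. The result is $-2\pi i\mathcal B$ with $\mathcal B$ of Eq. (23).

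The other exception to Eq. (5) is $\Theta=\pi/2$, where one trajectory starts at the nucleus and merges with the wave $D/n$. By Eq. (10), the cubic term of $\Phi$ in Eq. (16) is then $\beta s^3/3$ with $\beta=2(1+k^2+3q^2)$. Put $s=(n\beta)^{-1/3}\xi$ and keep $\lambda=2qn^{1/3}\beta^{-2/3}\cos\Theta$ bounded. Differentiating $\int e^{i(\lambda\xi^2+\xi^3/3)}d\xi=2\pi e^{2i\lambda^3/3}\mathrm{Ai}(-\lambda^2)$ with respect to $\lambda$ shows that the two merging terms contribute to $T$ the amount

$$\frac{2\sqrt2\,N}{\pi n\beta}\,e^{2i\lambda^3/3}\,\lambda\big[\lambda\,\mathrm{Ai}(-\lambda^2)+i\,\mathrm{Ai}'(-\lambda^2)\big]+O(n^{-5/6}). \tag{25}$$

In this window the error of the trajectory sum grows from order $n^{-1}$ to order $n^{-1/2}$, although no classical weight diverges.

We turn finally to pulses of finite duration. The following two statements concern the classical trajectories that enter the general amplitude of Ref. [2], for a spatially homogeneous force $F(t)\mathbf e_z$.

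First, let $F$ be any smooth function of compact support. Then every $\mathbf k\neq0$ off the axis and off the caustics is reached by a finite, *even* number of trajectories. For a kick the number is one or three, so the impulse approximation must lose a trajectory.

Second, let $F=(q/\tau)\varphi(t/\tau)$, where $\varphi\ge0$ is smooth, even, nonincreasing for $t>0$, supported in $[-1,1]$ and of unit integral. Fix $\mathbf k$ off the rainbows (20), with $\Theta\ne0,\pi/2,\pi$. For all sufficiently small $\tau$ the trajectories are those of the kick, with weights $\rho_j+O(\tau)$, and exactly one more. This one passes the nucleus near the peak of the pulse and has the weight

$$\rho_{\rm extra}=\frac{\tau^{4/3}\,[1+O(\tau^{1/3})]}{8\pi^2kq\,C\,|\cos\Theta|},\qquad C=2\Big(\frac43\Big)^{1/3}\int_0^1\frac{|\varphi'(t)|}{t^{1/3}}\,dt . \tag{26}$$

Its amplitude is of order $\tau^{2/3}$ and so exceeds the changes in the moduli of all other terms.

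To prove the first statement, write the initial orbits as $u=\sqrt2\,e^{i\theta/2}\sin(\zeta/2)$ and $t=t_0+\zeta-\sin\zeta$. They form a torus with coordinates $(\theta,t_0)$, where $t_0$ is the time at which the unperturbed electron is at the nucleus. The relations $d(E-Fz)/dt=-\dot Fz$ and $\dot r^2\le2E+2/r$, with Gronwall's inequality, bound $r$ and $E$ uniformly during the pulse. Equations (11) are regular at the nucleus. The pulse ends at a finite $\zeta$, because $|u_\zeta|^2$ is close to $1/2$ wherever $u$ is small.

The final momentum $ke^{i\Theta}$ is therefore a smooth map from the part $E>0$ of the torus to the punctured plane. Preimages of compact sets are compact. For such a map into a connected manifold, the number of preimages counted with the sign of the Jacobian is the same at all regular values [15]. It is zero here, because large $k$ is never reached. Positive and negative Jacobians thus occur equally often.

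For the second statement take $|t_0|\le\pi$ and fix a small $\sigma_0$, less than the values of $|t_0|$ for the trajectories of the kick. If $|t_0|\ge\sigma_0$, the electron stays away from the nucleus during the pulse. The map then differs from that of the kick by $O(\tau)$, together with its derivatives. By the implicit function theorem and compactness, this range contains precisely the continuations of the roots $p_j$.

For $|t_0|<\sigma_0$, set $\sigma=\tau$ if $|t_0|\le2\tau$ and $\sigma=|t_0|$ otherwise. Rescale time by $\sigma$ and length by $\sigma^{2/3}$. The Coulomb force is unchanged, the impulse becomes $\delta=q\sigma^{1/3}$, and the initial energy becomes $O(\delta^2)$. The motion is a perturbation of the radial orbit of zero energy, whose velocity at a time $t$ after the collision is $V(t)=(4/3)^{1/3}\mathrm{sgn}(t)|t|^{-1/3}$. To first order in $\delta$, and for bounded $k$, Eqs. (11) give

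$$\sigma^{2/3}E=\delta\,g\cos\theta+O(\delta^2),\qquad \Theta=\theta+O(\delta), \tag{27}$$

where $g$ is the average of $V$ over the pulse. For the prescribed $E=k^2/2$ this requires $g\cos\theta=O(\delta)$.

If $|t_0|>2\tau$, the rescaled pulse stays at least half a time unit away from the collision. The remainders in Eq. (27) are then uniform by Gronwall's inequality, and $|g|$ is bounded below. It follows that $\cos\Theta=O(\sigma_0^{1/3})$, which is excluded for small $\sigma_0$.

If $|t_0|\le2\tau$, the rescaled pulse has the fixed shape $\varphi$. The remainders are then smooth in $\theta$, $k$, $\delta$ and $\nu=t_0/\tau$, and

$$g(\nu)=\int_0^\infty[\varphi(\nu+t)-\varphi(\nu-t)]\,V(t)\,dt . \tag{28}$$

This function is odd and negative for $\nu>0$, and $g'(0)=-C\ne0$. At $\delta=0$ the conditions $g\cos\theta=0$ and $\theta=\Theta$ have the single nondegenerate solution $\nu=0$. Hence there is exactly one solution for small $\delta$. The dependence of $\Theta$ on $k$ drops out of $dE\wedge d\Theta$, so

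$$\Big|\frac{\partial(E,\Theta)}{\partial(t_0,\theta)}\Big|=q\,\tau^{-4/3}\,C\,|\cos\Theta|\,[1+O(\delta)].$$

Dividing the initial measure $d\Omega\,dt_0/8\pi^2$ by $d^3k=k\,dE\,d\Omega_{\mathbf k}$ yields Eq. (26).

The additional class of trajectories seen numerically in Ref. [2] is presumably the continuation of this one to longer pulses. Its amplitude becomes comparable to $D/n$ at $\tau\sim n^{-3/2}$. This suggests that the wave from the nucleus is what remains of it in the impulse limit, but that identification is not proved here. Nor is an error bound claimed for the quantum amplitude at finite $\tau$.

In summary, the semiclassical description of the ionization of hydrogen Rydberg states by a kick has been derived from the exact amplitude and reduced to one cubic equation. Its caustics are rainbows, glories and axial cusps, and no others occur. The trajectory sum must be supplemented by a wave from the nucleus, which causes weak fringes even where the classical motion is unique. A short smooth pulse adds one trajectory, with an explicit weight proportional to $\tau^{4/3}$. Extending these results to atoms with quantum defects would require the inclusion of core scattering.

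---

[1] R. R. Jones, D. You, and P. H. Bucksbaum, Phys. Rev. Lett. **70**, 1236 (1993).

[2] G. Alber and O. Zobay, Phys. Rev. A **59**, R3174 (1999); arXiv:quant-ph/9907106.

[3] O. Zobay and G. Alber, Phys. Rev. A **60**, 1314 (1999); arXiv:quant-ph/9907107.

[4] N. I. Shvetsov-Shilovski *et al.*, Phys. Rev. A **94**, 013415 (2016); S. Brennecke, N. Eicke, and M. Lein, Phys. Rev. Lett. **124**, 153202 (2020); M. B. Carlsen, E. Hansen, L. B. Madsen, and A. S. Maxwell, arXiv:2311.01845.

[5] Q. Z. Xia, J. F. Tao, J. Cai, L. B. Fu, and J. Liu, Phys. Rev. Lett. **121**, 143201 (2018); L. G. Liao, Q. Z. Xia, J. Cai, and J. Liu, arXiv:2112.09876.

[6] T. Chen, Y. Li, and F. He, arXiv:2612.47744.

[7] K. Omidvar, Phys. Rev. **140**, A26 (1965); Dž. Belkić, J. Phys. B **16**, 2773 (1983).

[8] I. Bersons and A. Kulsh, Phys. Rev. A **55**, 1674 (1997); D. P. Dewangan, Phys. Rep. **511**, 1 (2012).

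[9] A. Nordsieck, Phys. Rev. **93**, 785 (1954).

[10] T. Levi-Civita, Acta Math. **42**, 99 (1920).

[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 4.

[12] C. Chester, B. Friedman, and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).

[13] M. V. Berry, J. Phys. B **2**, 381 (1969).

[14] N. P. Kirk, J. N. L. Connor, P. R. Curtis, and C. A. Hobbs, J. Phys. A **33**, 4797 (2000).

[15] B. A. Dubrovin, A. T. Fomenko, and S. P. Novikov, *Modern Geometry: Methods and Applications, Part II* (Springer, New York, 1985), Chap. 3.
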